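\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\alg}[1]{\boldsymbol{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Weil}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\av}{av}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Packet Groups of Metaplectic Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weissman parameterized the irreducible genuine representations of a metaplectic torus up to a finite packet group, which he computed for split tori, for tame covers of unramified tori, and for real tori. We compute this group for every Brylinski--Deligne cover of every torus over a local field. We also determine exactly how it depends on the field, and which groups occur in each dimension.
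\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $F \not\cong \CC$ be a local field containing $n$ distinct $n^{th}$ roots of unity. Let $\alg{T}$ be a torus over $F$, split by a finite Galois extension $L/F$ with group $\Gamma$. A central extension of $\alg{T}$ by $\alg{K}_2$, in the sense of Brylinski and Deligne \cite{BD}, produces an $n$-fold \emph{metaplectic cover} of $T = \alg{T}(F)$:
$$1 \rightarrow \mu_n \rightarrow \tilde T \rightarrow T \rightarrow 1.$$
It also produces a $\Gamma$-invariant quadratic form $Q$ on the cocharacter lattice $Y$. Write $B(y,y') = Q(y+y') - Q(y) - Q(y')$, and for a subgroup $U \subset Y$ put
$$U^\# = \{ y \in Y : B(y,U) \subset n\ZZ \}.$$
The inclusion $Y^\# \subset Y$ defines an isogeny $\iota \colon \alg{T}^\# \rightarrow \alg{T}$. Let $Z^\dag \subset T$ be the image of the center of $\tilde T$. The \emph{packet group} is
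$$P^\dag = Z^\dag / \iota(\alg{T}^\#(F)).$$
Fix an injective character $\epsilon$ of $\mu_n$, and let $\Irr_\epsilon(\tilde T)$ be the set of irreducible representations in which $\mu_n$ acts by $\epsilon$. Write $\XX(\cdot)$ for groups of continuous characters. The name of $P^\dag$ comes from the main theorem of \cite{W1}.

\begin{thm}[Weissman]
\label{Wthm}
Assume that $\alg{T}$ is split, or that $\alg{T}$ is unramified and $n$ is prime to the residue characteristic, or that $F = \RR$. Then there is a surjection
$$\Phi \colon \Irr_\epsilon(\tilde T) \rightarrow \frac{H^1_c(\Weil_{L/F}, \hat T)}{H^1_c(\Weil_{L/F}, \hat T \rightarrow \hat T^\#)},$$
compatible with twisting by characters of $T$, whose fibres are torsors for $\XX(P^\dag)$. The group $P^\dag$ is given by an explicit formula in the lattices $Y^\# \subset Y^{\Gamma\#} \subset Y$, where $Y^{\Gamma\#} = (Y^\Gamma)^\#$.
\end{thm}

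Ramified tori and wild covers are left open in \cite[Remark 5.18]{W1}. Weissman later showed that $\iota(\alg{T}^\#(F))$ is always a subgroup of $Z^\dag$, and estimated its index \cite[Theorem 1.3]{W2}. Thus $\Phi$ exists in general, and the problem is to find $P^\dag$. Nakata \cite{Nak} extended the explicit formula to tame covers of $p$-adic tori, provided that $n$ is prime to the ramification index of $L/F$. Shi and Zhao \cite{SZ} constructed the local Langlands correspondence for covers of tori together with their extended pure inner forms. For tame covers, Le and Zhao \cite[Theorems 3.2.7 and 3.4.15]{LZ} gave a criterion for the characters of the centralizer of a parameter to act simply transitively on its packet, checked it for unramified tori, and parameterized the packet of a general torus by means of a central extension of that centralizer.

Our purpose is to evaluate $P^\dag$ with no hypothesis on the torus or the cover, and to find all of its possible values.

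\subsection{Main Results}

Two groups govern the answer. The first depends only on the lattice, and the second only on the fields:
\begin{align*}
S &= \Hom\bigl(\Ker( (Y^\#)_\Gamma \rightarrow Y_\Gamma), \QQ/\ZZ\bigr), \\
\EE(L/F) &= \Ker\bigl(H^2(\Gamma, \ZZ/n) \rightarrow H^2(F, \ZZ/n)\bigr).
\end{align*}
Choose generators $\gamma_1, \ldots, \gamma_g$ of $\Gamma$. A \emph{word} will mean a product of the letters $x_1, \ldots, x_g$, without inverses.

\begin{defn}
\label{test}
An equation $w = w'$ between two words is a \emph{test relation} if:
\begin{itemize}
\item[(a)] it is satisfied by $\gamma_1, \ldots, \gamma_g$;
\item[(b)] each letter occurs equally often in $w$ and in $w'$, modulo $n$;
\item[(c)] the class of a central extension $E$ of $\Gamma$ by $\ZZ/n$ lies in $\EE(L/F)$ if and only if lifts of the $\gamma_i$ to $E$ satisfy $w = w'$.
\end{itemize}
\end{defn}

By (b), the choice of lifts is immaterial. Test relations always exist. One may work one prime at a time, and then the standard relation of the tame Galois group serves for all tame covers, while Demu\v{s}kin's relation serves for all wild ones (Proposition \ref{relations} and Corollary \ref{tame}).

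For $w = x_{i_1} \cdots x_{i_k}$, put $\sigma_s = \gamma_{i_1} \cdots \gamma_{i_{s-1}}$, and define a bilinear form on $Y^g$:
$$B_w(u,v) = \sum_{1 \leq s < t \leq k} B(\sigma_s u_{i_s}, \sigma_t v_{i_t}).$$
Define three sublattices of $Y^g$:
\begin{align*}
C &= \{ y \in Y^g : \textstyle\sum_i (\gamma_i^{-1} - 1) y_i = 0 \}, \\
C^\# &= \{ u \in Y^g : \textstyle\sum_i B(u_i, y_i) \in n\ZZ \mbox{ for all } y \in C \}, \\
D &= (Y^\#)^g + \{ ((\gamma_1 - 1)y, \ldots, (\gamma_g - 1) y) : y \in Y \}.
\end{align*}
When $g = 1$, the lattice $C^\#$ is Weissman's $Y^{\Gamma\#}$.

\begin{thm}
\label{A}
For every metaplectic cover of every torus over $F$, there is a surjection $\Phi$ as in Theorem \ref{Wthm}, whose fibres are torsors for $\XX(P^\dag)$. If $w = w'$ is a test relation and $\Omega = B_w - B_{w'}$, then
$$P^\dag \cong \frac{ \{ u \in C^\# : \Omega(u, C^\#) \subset n\ZZ \} }{D} \ \subset \ \frac{C^\#}{D} \cong S.$$
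\end{thm}

The fields enter this formula only through $\EE(L/F)$. Our second theorem says that no formula can use less. Let $I L^\times$ be the subgroup of $L^\times$ generated by all $\gamma(x)/x$, and let
\begin{equation}
\label{rho}
\rho = \bigl[ \mu_n : \{ N_{L/F}(x) : x \in L^\times, \ x^n \in I L^\times \} \bigr].
\end{equation}
For nonarchimedean $F$, this number divides the ramification index of $L/F$.

\begin{thm}
\label{B}
Fix $L/F$ and $n$, and let $(Y,Q)$ range over all $\Gamma$-lattices with an invariant integer-valued quadratic form.
\begin{enumerate}
\item Let $L'/F'$ be a second extension of the same kind, with Galois group identified with $\Gamma$. The packet groups of $(Y,Q)$ over $F$ and over $F'$ are isomorphic for all $(Y,Q)$ if and only if $\EE(L/F) = \EE(L'/F')$.
\item The least positive integer that kills every $S/P^\dag$ is $\rho$. In particular, $P^\dag \cong S$ for all $(Y,Q)$ if and only if $\rho = 1$.
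\item The map $\Phi$ is bijective for all $(Y,Q)$ if and only if $n$ is prime to $[L:F]$.
\end{enumerate}
\end{thm}

Finally we list the packet groups. If $P \cong \bigoplus_i \ZZ/m_i$ is a finite abelian group, with each $m_i$ a prime power, put
$$\delta(P) = \sum_i (m_i - 1).$$

\begin{thm}
\label{C}
Let $F$ be nonarchimedean, of residue characteristic $p$. A finite abelian group $P$ is the packet group of an $n$-fold metaplectic cover of an $r$-dimensional torus over $F$ if and only if
$$nP = 0 \quad \mbox{and} \quad \delta(P) + \eta \leq r.$$
Here $\eta = 1$ if $n \equiv 2 \pmod 4$ and the $2$-part of $P$ has order $2^k$, where either $k = 1$, or $k$ and $p$ are both odd. Otherwise $\eta = 0$.

For $F = \RR$ and $n = 2$, the packet groups in dimension $r$ are the groups $(\ZZ/2)^k$ with $3k \leq r$.
\end{thm}

In particular, a packet never has more than $2^{\dim \alg{T}}$ members, however large $n$ is and however wild the ramification. When $4 \mid n$, this bound is attained in every dimension. As in \cite{W1}, the map $\Phi$ depends on a base point, and we do not address that choice.

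\section{Background}

\subsection{Fields and lattices}

We write $G_F$ for the absolute Galois group. For nonarchimedean $F$, the residue field has $q$ elements and characteristic $p$, $\varpi$ is a uniformizer, and $|\varpi|_F = q^{-1}$. The group $\Gamma$ is solvable. We fix a generator $\zeta$ of $\mu_n$, and use it to identify $\mu_n$ with $\ZZ/n$. Thus $H^2(F, \ZZ/n) = \Br(F)[n]$ is cyclic of order $n$.

A $\Gamma$-lattice is a $\ZZ[\Gamma]$-module which is free of finite rank over $\ZZ$. Let $I \subset \ZZ[\Gamma]$ be the augmentation ideal, so that $M_\Gamma = M/IM$. Let $\Tr_\Gamma$ be the sum of the elements of $\Gamma$, and let $\av_\Gamma = \Tr_\Gamma / \#\Gamma$. We put $M^\vee = \Hom(M, \QQ/\ZZ)$. If $M$ is a lattice with dual $M^\ast$, then $M^\vee = M^\ast \otimes \QQ/\ZZ$, and therefore:
\begin{equation}
\label{shift}
H^1(\Gamma, M^\vee) \cong H^2(\Gamma, M^\ast), \qquad (M_\Gamma)^\vee \cong H^1(\Gamma, M^\ast) \ \mbox{ if } M^\Gamma = 0.
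\end{equation}
The duals of $Y$ and $Y^\#$ are written $X \subset X^\#$.

\subsection{Duality}
\label{duality}

We use the following theorems of Tate and Nakayama; see \cite[I.2]{Mil} and \cite[III.1, VII.2, VII.3]{NSW}.
\begin{itemize}
\item Let $M$ be a $G_F$-module which is either a lattice, or finite of order invertible in $F$. Let $M'$ be its Cartier dual. The cup product $H^1(F,M) \times H^1(F,M') \rightarrow \Br(F)$ is a perfect pairing of finite groups.
\item If this $M$ is finite and $F$ is nonarchimedean, then
$$\# H^1(F,M) = \# H^0(F,M) \cdot \# H^0(F,M') \cdot |\# M|_F^{-1}.$$
\item For a $\Gamma$-lattice $Y$, the cup product $H^2(\Gamma, \Hom(Y, L^\times)) \times \hat H^0(\Gamma, Y) \rightarrow \Br(F)$ is perfect.
\end{itemize}

\subsection{Extensions by $\alg{K}_2$}

By \cite[\S 3]{BD}, central extensions of $\alg{T}$ by $\alg{K}_2$ are classified by pairs $(Q, \tilde Y)$. Here $Q$ is a $\Gamma$-invariant integer-valued quadratic form, and $\tilde Y$ is a $\Gamma$-equivariant central extension of $Y$ by $L^\times$ with commutator $(-1)^B$. Our examples specify only $Q$, so we need:

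\begin{lem}
\label{exist}
Every $\Gamma$-invariant quadratic form $Q \colon Y \rightarrow \ZZ$ comes from a central extension of $\alg{T}$ by $\alg{K}_2$.
\end{lem}
\begin{proof}
Since $Y$ is free, there is a central extension $\tilde Y$ of $Y$ by $L^\times$ with commutator $(-1)^B$, unique up to isomorphism. Hence for each $\gamma \in \Gamma$ there is an automorphism $\alpha_\gamma$ of $\tilde Y$ inducing $\gamma$ on $Y$ and on $L^\times$. The automorphisms $c(\gamma,\gamma') = \alpha_\gamma \alpha_{\gamma'} \alpha_{\gamma\gamma'}^{-1}$ form a $2$-cocycle with values in $\Hom(Y, L^\times)$.

Let $\tilde y$ lift $y \in Y^\Gamma$, and write $\alpha_\gamma(\tilde y) = a_\gamma \tilde y$. Then $c(\gamma,\gamma')(y) = a_\gamma \gamma(a_{\gamma'}) a_{\gamma\gamma'}^{-1}$ is a coboundary. So $c$ pairs trivially with $\hat H^0(\Gamma,Y)$, and is itself a coboundary. The $\alpha_\gamma$ can thus be adjusted to an action of $\Gamma$.
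\end{proof}

\subsection{The commutator}

Let $\kappa \colon T \rightarrow H^1(F, Y \otimes \mu_n)$ be the Kummer map. By \cite[Proposition 9.9]{BD}, as recalled in \cite[\S 1.3]{W2} and \cite[\S 4]{Nak}, the commutator of lifts of $t, t' \in T$ to $\tilde T$ is the element $B(\kappa t \cup \kappa t')$ of $H^2(F, \mu_n^{\otimes 2}) \cong \mu_n$.

Put $A = Y/Y^\#$. The form $B$ induces a perfect symmetric pairing $b \colon A \times A \rightarrow \ZZ/n$, which identifies $A$ with its Cartier dual. Hence
$$\langle u, v \rangle = b(u \cup v) \in H^2(F, \ZZ/n)$$
is a perfect skew-symmetric pairing on $H^1(F,A)$. The $n^{th}$ power map of $\alg{T}$ factors through $\iota$. This identifies $\Ker(\iota)$ with the quotient $A$ of $Y \otimes \mu_n$, and the connecting map
$$\partial \colon T \rightarrow H^1(F,A)$$
of $\iota$ with the map induced by $\kappa$. The kernel of $\partial$ is $\iota(T^\#)$, where $T^\# = \alg{T}^\#(F)$, and
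\begin{equation}
\label{comm}
Z^\dag = \{ t \in T : \langle \partial t, \partial t' \rangle = 0 \mbox{ for all } t' \in T \}.
\end{equation}

\section{The Center of a Metaplectic Torus}

Throughout this section $\tilde T$ is an arbitrary metaplectic cover.

\subsection{The parameterization}
\label{param}

We recall the construction of \cite{W1}. Central characters put $\Irr_\epsilon(\tilde T)$ in bijection with the genuine characters of the center of $\tilde T$. So $\Irr_\epsilon(\tilde T)$ is a torsor for $\XX(Z^\dag)$, and its members have dimension $[T : Z^\dag]^{1/2}$; see \cite[\S 3]{W1} and \cite[\S 2]{W2}.

The subgroup $\iota(T^\#)$ is open of finite index in $T$, and lies in $Z^\dag$ by \eqref{comm}. Both restriction maps
$$\XX(T) \rightarrow \XX(Z^\dag) \rightarrow \XX(\iota(T^\#))$$
are therefore surjective, and the second has kernel $\XX(P^\dag)$. Under Langlands' isomorphism $\XX(T) \cong H^1_c(\Weil_{L/F}, \hat T)$ of \cite{Lan}, the kernel of the composite is the kernel of the map to $H^1_c(\Weil_{L/F}, \hat T^\#)$. This is the image of $H^1_c(\Weil_{L/F}, \hat T \rightarrow \hat T^\#)$. A base point in $\Irr_\epsilon(\tilde T)$ now gives $\Phi$, and the first assertion of Theorem \ref{A}.

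\begin{rem}
The target of $\Phi$ is to be read as a cokernel. The map from the hypercohomology group to $H^1_c(\Weil_{L/F}, \hat T)$ need not be injective: its kernel is isomorphic to $S$.
\end{rem}

\subsection{The packet group as a radical}

The map $a \mapsto \frac{1}{n} B(a, \cdot)$ gives an exact sequence
\begin{equation}
\label{AY}
0 \rightarrow A \rightarrow Y^\vee \rightarrow (Y^\#)^\vee \rightarrow 0,
\end{equation}
and identifies $A$ with $X^\#/X$. By definition, $S$ is the cokernel of $(Y_\Gamma)^\vee \rightarrow ((Y^\#)_\Gamma)^\vee$. The cohomology sequence of \eqref{AY}, together with \eqref{shift}, gives two more descriptions:
\begin{equation}
\label{S}
S = \Ker\bigl(H^1(\Gamma,A) \rightarrow H^1(\Gamma, Y^\vee)\bigr) = \operatorname{Im}\bigl(H^1(\Gamma, X^\#) \rightarrow H^1(\Gamma, A)\bigr).
\end{equation}
We regard $S$ as a subgroup of $H^1(F,A)$ by inflation. The next statement is a short application of duality, close in spirit to \cite{W2}, \cite{Nak} and \cite[\S 3]{LZ}. It is our starting point.

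\begin{prop}
\label{radical}
We have $\partial(T) = S^\perp$, and $\partial$ induces an isomorphism
$$P^\dag \cong S \cap S^\perp = \{ u \in S : b(u \cup v) \in \EE(L/F) \mbox{ for all } v \in S \},$$
where the last cup product is taken in the cohomology of $\Gamma$.
\end{prop}
\begin{proof}
The group $\partial(T)$ is the kernel of $H^1(F,A) \rightarrow H^1(F, \alg{T}^\#)$. The Cartier dual of $A \rightarrow \alg{T}^\#$ is the projection $X^\# \rightarrow X^\#/X = A$. So $\partial(T)$ is the annihilator of the image of $H^1(F, X^\#)$. Now $H^1(F,X^\#) = H^1(\Gamma, X^\#)$, because $G_L$ has no nonzero continuous homomorphism to a lattice. Hence $\partial(T) = S^\perp$. By \eqref{comm}, $\partial(Z^\dag) = S^\perp \cap S^{\perp\perp} = S^\perp \cap S$.
\end{proof}

We identify $P^\dag$ with this subgroup of $S$, and write $P^\dag(Y,Q,n)$ when the data vary. It is killed by $n$ and by $\#\Gamma$.

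\begin{lem}
\label{formal}
Let $\ell$ be a prime, and let $n_\ell$ be the $\ell$-part of $n$.
\begin{enumerate}
\item The packet group of an orthogonal direct sum is the direct sum of the packet groups.
\item The $\ell$-part of $P^\dag(Y,Q,n)$ is isomorphic to $P^\dag(Y,Q,n_\ell)$. It does not change if $Y$ is replaced by a $\Gamma$-stable sublattice of index prime to $\ell$.
\item If $m \mid n$, then $P^\dag(Y, \frac{n}{m} Q, n) \cong P^\dag(Y,Q,m)$.
\end{enumerate}
\end{lem}
\begin{proof}
The module $A$, the form $b$ and the embedding $A \rightarrow Y^\vee$ are compatible with orthogonal sums. Their $\ell$-parts depend only on $Y \otimes \ZZ_\ell$, and replacing $n$ by $n_\ell$ only scales the latter two by units. In (3), the two triples have the same $A$ and $S$, and their pairings are related by the inclusion $\Br(F)[m] \subset \Br(F)[n]$.
\end{proof}

\subsection{Counting}

\begin{prop}
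\label{count}
Suppose that $F$ is nonarchimedean. For every $\pi \in \Irr_\epsilon(\tilde T)$,
$$(\dim \pi)^2 \cdot \# S \cdot \# P^\dag = (\# A^\Gamma)^2 \cdot |\# A|_F^{-1}.$$
The index $[S : P^\dag]$ is a square. If $S$ is cyclic, then $P^\dag = S$.
\end{prop}
\begin{proof}
We have $(\dim \pi)^2 = \# S^\perp / \# P^\dag$, so both sides equal $\# H^1(F,A)$.

For the second claim we show that $|\# A|_F^{-1}$ is a square. It is $1$ unless $p \mid n$. In that case $F$ has characteristic zero and $|\# A|_F^{-1} = (\# A_p)^{[F:\QQ_p]}$, where $A_p$ is the $p$-part of $A$. If $p$ is odd or $4 \mid n$, the degree $[F : \QQ_p]$ is even, since $F$ contains $\mu_n$. Otherwise $A_2$ is an $\mathbb F_2$-vector space with the perfect form $b$. This form is alternating because $B(y,y) = 2Q(y)$, so $\# A_2$ is a square.

A skew-symmetric form on a cyclic group is killed by $2$, so its radical has index $1$ or $2$. The last claim follows.
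\end{proof}

\section{Ramified Tori and Wild Covers}

In this section we fix $L/F$ and $n$, and abbreviate $\EE(L/F)$ to $\EE$. The class of a central extension $E$ of $\Gamma$ by $\ZZ/n$ lies in $\EE$ exactly when $G_F \rightarrow \Gamma$ lifts to a continuous homomorphism $G_F \rightarrow E$.

\subsection{A norm index}

\begin{prop}
\label{index}
The group $H^2(\Gamma, \ZZ/n)/\EE$ is cyclic of order $\rho$, where $\rho$ is defined by \eqref{rho}. If $\Gamma$ is cyclic, $\rho$ is the order of the norm residue symbol $(\zeta, L/F)$. If $F$ is nonarchimedean, $\rho$ divides the ramification index $e$ of $L/F$.
\end{prop}
\begin{proof}
The only nontrivial archimedean case is $\CC/\RR$ with $n = 2$. There $\EE = 0$, the group $I \CC^\times$ is the unit circle, and $-1$ is not a norm, so the claims hold. Assume that $F$ is nonarchimedean. In this proof, characters are continuous, of finite order, and valued in $\QQ/\ZZ$. On the product of $\ZZ$ and a profinite abelian group, a character is divisible by $n$ if and only if it kills the $n$-torsion.

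A character $\chi$ of $F^\times$, viewed on $G_F$ by reciprocity, defines a central extension
$$G_\chi = \{ (\sigma, t) \in G_F \times \QQ/\ZZ : \chi(\sigma) = nt \}$$
of $G_F$ by $\ZZ/n$. Its class is additive in $\chi$. The class vanishes if and only if $\chi$ is divisible by $n$, that is, trivial on $\mu_n$. Comparing orders, we obtain an isomorphism $\mu_n^\vee \cong H^2(F, \ZZ/n)$.

The extension $G_\chi$ is inflated from $\Gamma$ if and only if it has a splitting over $G_L$ whose image is normal. This means that $\chi|_{G_L} = n\psi$ for a $\Gamma$-invariant character $\psi$ of $G_L$. By reciprocity, it means that $\chi \circ N_{L/F}$ is divisible by $n$ as a character of $M = L^\times / I L^\times$. The group $I L^\times$ is compact, since $L^\times/F^\times$ is, so $M$ is the product of $\ZZ$ and a profinite group. The image of inflation is therefore the annihilator in $\mu_n^\vee$ of $N_{L/F}(M[n])$. It has order $\rho$.

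If $\Gamma$ is cyclic, $I L^\times$ is the kernel of the norm by Hilbert's Theorem 90. Then $\rho = [\mu_n : \mu_n \cap N_{L/F} L^\times]$, which is the order of $(\zeta, L/F)$.

In general, let $L_0/F$ be the maximal unramified subextension. Write $\zeta = N_{L_0/F}(x)$. Then $x^n \in I L^\times$ by Theorem 90 for $L_0/F$, and $N_{L/F}(x) = \zeta^e$. Hence $\rho \mid e$.
\end{proof}

\begin{cor}
\label{sandwich}
We have $\rho S \subset P^\dag \subset S$. In particular, if $F$ is nonarchimedean and $n$ is prime to $e$, then $P^\dag = S$, whether or not $p$ divides $n$.
\end{cor}
\begin{proof}
Combine Propositions \ref{radical} and \ref{index}.
\end{proof}

\subsection{Test relations}

Suppose for a moment that $n > 1$ is a power of $p$. Let $F_1$ be the fixed field of a Sylow $p$-subgroup $\Gamma_p$ of $\Gamma$, and let $s$ be the number of roots of unity of $p$-power order in $F_1$. The maximal pro-$p$ quotient of $G_{F_1}$ has a presentation with $h = [F_1 : \QQ_p] + 2$ generators and one relation. If $s > 2$, the relation can be taken to be
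\begin{equation}
\label{dem}
x_1^s [x_1,x_2] [x_3,x_4] \cdots [x_{h-1}, x_h] = 1.
\end{equation}
If $s = 2$, it is a similar explicit product of even powers and commutators. These results are due to Demu\v{s}kin, Serre and Labute; see \cite{Lab} and \cite[III.9, VII.5]{NSW}. To avoid inverses, we replace each exponent by a nonnegative integer congruent to it modulo $n \cdot \#\Gamma_p$. We call the result \emph{Demu\v{s}kin's relation}.

\begin{prop}
\label{relations}
Every system of generators of $\Gamma$ has a test relation. Moreover:
\begin{enumerate}
\item If $\Gamma$ is cyclic of order $d$, then $x^{dn/\rho} = 1$ is a test relation for any generator.
\item Suppose that $p \nmid n$ and that $L/F$ is tamely ramified. Let $\gamma_1 = \tau$ and $\gamma_2 = \phi$ be the images of a generator of tame inertia and of an arithmetic Frobenius. Then $x_1^q x_2 = x_2 x_1$ is a test relation.
\item Suppose that $n > 1$ is a power of $p$. Let $\gamma_1, \ldots, \gamma_h \in \Gamma_p$ be the images of the above generators, completed in any way to a system of generators of $\Gamma$. Then Demu\v{s}kin's relation is a test relation.
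\end{enumerate}
\end{prop}
\begin{proof}
Write $\Gamma = \mathcal F / R$, with $\mathcal F$ free on the $x_i$, and put $\bar R = R/R^n[R, \mathcal F]$. This is a finite $\ZZ/n$-module, and there is an exact sequence
$$\Hom(\mathcal F, \ZZ/n) \rightarrow \Hom(\bar R, \ZZ/n) \rightarrow H^2(\Gamma, \ZZ/n) \rightarrow 0.$$
Up to sign, the class of an extension $E$ is the image of the homomorphism which evaluates relations on lifts of the $\gamma_i$. The composite of the second arrow with inflation to $H^2(F, \ZZ/n) \cong \ZZ/n$ is evaluation at some $w \in R$, by biduality. Every homomorphism $\mathcal F \rightarrow \ZZ/n$ kills $w$. So $w = 1$ is a test relation, once each $x_i^{-1}$ is replaced by $x_i^{n \#\Gamma - 1}$.

In (1), the map $E \mapsto \tilde\gamma^d$ identifies $H^2(\Gamma, \ZZ/n)$ with $\ZZ/\gcd(n,d)$, and $\EE$ is the subgroup of index $\rho$. Thus $\rho \mid d$ and $\rho \mid n$, which gives (a) and (b). Moreover $E$ lies in $\EE$ if and only if $\tilde\gamma^d \in \rho\ZZ/n\ZZ$, which gives (c).

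In (2), condition (b) holds because $n \mid q-1$. Any lift $G_F \rightarrow E$ sends wild inertia into $\ZZ/n$, and therefore kills it. By Iwasawa's theorem \cite[7.5.3]{NSW}, the tame quotient of $G_F$ is the profinite group on generators $\tau, \phi$ with the single relation $\phi \tau \phi^{-1} = \tau^q$. This gives (a) and (c).

In (3), condition (a) is clear, and (b) holds because $n \mid s$. Restriction from $\Br(F)[n]$ to $\Br(F_1)$ is injective. So $E$ lies in $\EE$ if and only if $G_{F_1} \rightarrow \Gamma_p$ lifts to the preimage of $\Gamma_p$ in $E$. That preimage is a $p$-group of order $n \cdot \#\Gamma_p$, so a lift exists exactly when the relation holds in it.
\end{proof}

\subsection{Computation of the packet group}

The idea of reading cup products from a relation is classical, and comes from the theory of Demu\v{s}kin groups \cite{Lab}. We apply it with twisted coefficients.

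\begin{proof}[Proof of Theorem \ref{A}]
The map $\Phi$ was constructed in Section \ref{param}. By \eqref{S}, the cocycles which represent elements of $S$ are the maps $\gamma \mapsto (\gamma - 1)\xi$, where $\xi \in Y^\vee$ has $\Gamma$-invariant restriction to $Y^\#$. The last condition says that $(\gamma_i - 1)\xi \in A$ for all $i$. Such a cocycle is determined by its values at the $\gamma_i$.

The map $\xi \mapsto ((\gamma_i - 1)\xi)_i$ is dual to the map $Y^g \rightarrow Y$ whose kernel is $C$. Its image is therefore the annihilator of $C$ in $(Y^\vee)^g$, which meets $A^g$ in $C^\#/(Y^\#)^g$. The coboundaries correspond to $D/(Y^\#)^g$. Hence $S \cong C^\#/D$.

Let $u, v \in C^\#$, and use the same letters for the associated cocycles. The class $b(u \cup v)$ is that of the group $E = \ZZ/n \times \Gamma$ with multiplication
$$(a, \gamma)(a', \gamma') = \bigl(a + a' + b(u(\gamma), \gamma v(\gamma')), \ \gamma\gamma'\bigr).$$
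Evaluate a word $w = x_{i_1} \cdots x_{i_k}$ on the lifts $(0, \gamma_i)$. The first coordinate of the result is $\sum_t b(u(\sigma_t), \sigma_t v_{i_t})$. The cocycle identity gives $u(\sigma_t) = \sum_{s<t} \sigma_s u_{i_s}$, so this coordinate is $B_w(u,v)$ modulo $n$. By Definition \ref{test}, $b(u \cup v)$ lies in $\EE$ if and only if $\Omega(u,v) \in n\ZZ$. Proposition \ref{radical} finishes the proof.
\end{proof}

\begin{cor}
\label{tame}
Suppose that $p \nmid n$. The packet group does not change when $Y$ is replaced by its invariants under wild inertia. After this replacement, it is given by Theorem \ref{A} with $(\gamma_1, \gamma_2) = (\tau, \phi)$ and
$$\Omega(u,v) = \sum_{0 \leq i < j < q} B(\tau^i u_1, \tau^j v_1) + \sum_{0 \leq i < q} B(\tau^i u_1, \tau^q v_2) - B(u_2, \phi v_1).$$
\end{cor}
\begin{proof}
Let $H \subset \Gamma$ be the wild inertia group, and let $Y' = \Ker(\Tr_H) \subset Y$. The sum $Y^H \oplus Y'$ is orthogonal and has $p$-power index in $Y$. The module $A'$ attached to $(Y', Q)$ has order prime to $p$ and is killed by $\Tr_H$. So all its $H$-cohomology vanishes, and $H^1(\Gamma, A') = 0$. Now apply Lemma \ref{formal} and Proposition \ref{relations}(2).
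\end{proof}

\begin{cor}
\label{cyclic}
Suppose that $\Gamma = \langle \gamma \rangle$ has order $d$. Then $P^\dag$ is the radical of the form
$$\sum_{0 \leq i < j < dn/\rho} B(\gamma^i u, \gamma^j v) \bmod n \quad \mbox{ on } \quad S = \frac{Y^{\Gamma\#}}{Y^\# + (\gamma - 1)Y}.$$
If $L/F$ is unramified, then $P^\dag = S$.
\end{cor}
\begin{proof}
Apply Theorem \ref{A} with Proposition \ref{relations}(1), and Corollary \ref{sandwich}.
\end{proof}

\begin{rem}
The nonarchimedean formulas of \cite{W1} and \cite{Nak} express $P^\dag$ through points over the residue field. They do not survive ramification. Take $p$ odd, $n = 2$ and $L = F(\sqrt{\varpi})$.

First let $\gamma = -1$ on $Y = \ZZ^2$, with $Q(y) = y_1 y_2$. The expression in \cite{Nak} would give $(\ZZ/2)^2$ for all $q$. By Corollary \ref{cyclic}, $P^\dag$ is $(\ZZ/2)^2$ if $q \equiv 1 \pmod 4$, and is trivial if $q \equiv 3 \pmod 4$.

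Next let $\gamma$ exchange the last two coordinates of $Y = \ZZ^3$, with $Q(y) = y_1(y_2 + y_3)$. Then $T = F^\times \times L^\times$, and $\partial(a,x)$ is the pair $(a, N_{L/F} x)$ modulo squares. By \eqref{comm}, $P^\dag$ has order two and is generated by $(\varpi, 1)$. This class has no representative in the maximal compact subgroup.
\end{rem}

\section{Dependence on the Field}

In this section $\Gamma$ and $n$ are fixed, and the lattice varies.

\subsection{A lattice for each class}

\begin{prop}
\label{realize}
Let $c \in H^2(\Gamma, \ZZ/n)$. There is a $\Gamma$-lattice $Y$ with an invariant quadratic form $Q$ such that $S = \langle u \rangle \oplus \langle v \rangle$, where $u$ has order $\gcd(n, \#\Gamma)$, $v$ has the same order as $c$, and
$$b(u \cup u) = b(v \cup v) = 0, \qquad b(u \cup v) = c \quad \mbox{ in } H^2(\Gamma, \ZZ/n).$$
\end{prop}
\begin{proof}
Let $M_1 = I/nI$ and $M_2 = \Hom(M_1, \ZZ/n) = M_1^\vee$. Consider the sequence
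$$0 \rightarrow M_1 \rightarrow (\ZZ/n)[\Gamma] \rightarrow \ZZ/n \rightarrow 0.$$
It shows that $H^1(\Gamma, M_1)$ is cyclic of order $\gcd(n, \#\Gamma)$, generated by the class $u$ of $\gamma \mapsto \gamma - 1$. Up to sign, cup product with $u$ is the connecting isomorphism $H^1(\Gamma, M_2) \rightarrow H^2(\Gamma, \ZZ/n)$ of the dual sequence. Let $v$ be a cocycle with $u \cup v = c$.

The rule $\gamma - 1 \mapsto v(\gamma)$ defines a $\Gamma$-map $I \rightarrow M_2$. Extend it to a surjection $X' = I \oplus \ZZ[\Gamma]^j \rightarrow M_2$ for some $j$, and let $X_1$ be the kernel. Since $H^1(\Gamma, X')$ is generated by $\gamma \mapsto \gamma - 1$, its image in $H^1(\Gamma, M_2)$ is $\langle v \rangle$. Put $Y_1 = X_1^\ast$. The inclusion $M_2 = X'/X_1 \subset Y_1^\vee$ is dual to a surjection $Y_1 \rightarrow M_1$, and by \eqref{shift},
$$\Ker\bigl(H^1(\Gamma, M_2) \rightarrow H^1(\Gamma, Y_1^\vee)\bigr) = \langle v \rangle.$$

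Next choose a surjection $Y_2 \rightarrow M_2$, with $Y_2$ free of finite rank over $\ZZ[\Gamma]$. Then $H^1(\Gamma, Y_2^\vee) = 0$. The pairing $Y_1 \times Y_2 \rightarrow M_1 \times M_2 \rightarrow \ZZ/n$ is a $\Gamma$-map $Y_2 \rightarrow X_1/nX_1$. By freeness it lifts to $X_1$, and gives an invariant pairing $\beta \colon Y_1 \times Y_2 \rightarrow \ZZ$.

Let $Y = Y_1 \oplus Y_2$ and $Q(y_1, y_2) = \beta(y_1, y_2)$. Then $A = M_1 \oplus M_2$. The form $b$ vanishes on each summand and pairs them in the given way. The embedding \eqref{AY} is the sum of the inclusions $M_1 \subset Y_2^\vee$ and $M_2 \subset Y_1^\vee$. By \eqref{S}, $S = \langle u \rangle \oplus \langle v \rangle$.
\end{proof}

\subsection{Comparison of packet groups}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{exist}, every $(Y,Q)$ comes from a cover. Let $c$ have order $m$ in $H^2(\Gamma, \ZZ/n)/\EE(L/F)$. For the lattice of Proposition \ref{realize}, Proposition \ref{radical} gives
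\begin{equation}
\label{detect}
P^\dag = \langle m u \rangle \oplus \langle m v \rangle, \qquad S/P^\dag \cong (\ZZ/m)^2.
\end{equation}

If $\EE(L/F) = \EE(L'/F')$, the two packet groups are the same subgroup of $S$ for every $(Y,Q)$. If not, choose $c$ in exactly one of the two kernels. The lattice attached to $c$ does not depend on the field, and by \eqref{detect} its two packet groups have different orders. This proves (1).

Corollary \ref{sandwich} shows that $\rho$ kills $S/P^\dag$, and by Proposition \ref{index} we may take $m = \rho$ in \eqref{detect}. This proves (2).

Every packet group is killed by $\gcd(n, \#\Gamma)$, and $c = 0$ gives one which is cyclic of that order. This proves (3).
\end{proof}

\section{Cohomology of Lattices}

By \eqref{S}, $P^\dag$ is a subquotient of $H^1(\Gamma, X^\#)$, so we need a bound for such groups. The function $\delta$, and inequalities of the shape proved here, go back to the work of Lorenzini \cite{Lor} and Edixhoven \cite{Edi} on the prime-to-$p$ part of component groups of N\'eron models. For us the inequality is a tool. We need it for solvable groups, in a form which keeps track of each prime, and we supply a proof.

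Write $\delta_\ell(P)$ for the value of $\delta$ on the $\ell$-part of $P$. The partition of a subquotient of a finite abelian $\ell$-group is contained in the partition of the group. Hence $\delta_\ell$ does not increase on passing to subquotients. Also $\# P \leq 2^{\delta(P)}$, with equality if and only if $2P = 0$.

\subsection{Averaging over a group of prime order}

Let $M$ and $N$ be $\ZZ_\ell$-lattices of full rank in a finite-dimensional $\QQ_\ell$-vector space $V$. There is a basis $(f_i)$ of $N$ such that $(\ell^{-a_i} f_i)$ is a basis of $M$. We call the integers $a_i$ the \emph{exponents} of $(M,N)$, and put
$$\nu(M,N) = \sum_i \ell^{a_i}.$$
This is additive in direct sums, and $\nu(\ell M, N) = \ell^{-1} \nu(M,N)$. If $M \supset N$, then $\nu(M,N) = \delta(M/N) + \dim V$.

Replacing $M$ by a sublattice $M'$ of index $\ell$ lowers exactly one exponent by $1$. To see this, scale so that $N \subset M'$, and compare the partitions of $M'/N \subset M/N$.

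\begin{lem}
\label{average}
Let a group $G$ of order $\ell$ act on $V$, preserving $M$ and $N$. Then
$$\nu(\av_G M, N^G) \leq \nu(M,N).$$
\end{lem}
\begin{proof}
Put $\Delta(M,N) = \nu(M,N) - \nu(\av_G M, N^G)$. We use induction on $\dim V$, the case $V = 0$ being trivial. Suppose that $\Delta(M,N) < 0$. We claim that $M$ has a $G$-stable sublattice $M'$ of index $\ell$, for which a largest exponent is lowered and $\Delta(M',N) \leq \Delta(M,N)$. To prove this we may scale $M$ so that the largest exponent is $0$. Thus $M \subset N$ and $M \not\subset \ell N$.

Assume first that $\av_G M \not\subset N$. Then $\Tr_G(m) \notin \ell N$ for some $m \in M$, so there is a linear map $\lambda \colon N \rightarrow \ZZ_\ell$ with $\lambda(\Tr_G m) = 1$. Let $R = \ZZ_\ell[G]$, and define an $R$-linear map $\theta \colon N \rightarrow R$ by $\theta(x) = \sum_{z \in G} \lambda(z^{-1} x) z$. The element $\theta(m)$ has augmentation $1$, so it is a unit of the local ring $R$. Hence
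$$N = Rm \oplus \Ker\theta, \qquad M = Rm \oplus (M \cap \Ker\theta), \qquad Rm \cong R.$$
Since $\Delta(R,R) = \ell - \ell = 0$, induction gives $\Delta(M,N) \geq 0$. This is a contradiction.

Therefore $\av_G M \subset N^G$, and all exponents of $(\av_G M, N^G)$ are at most $0$. The nonzero $\mathbb F_\ell[G]$-module $M/(M \cap \ell N)$ has a submodule of index $\ell$; let $M'$ be its preimage. The dimension of this module counts the exponents equal to $0$, so it is one of these that is lowered. Thus
$$\nu(M',N) = \nu(M,N) - (1 - \ell^{-1}).$$
On the other hand, $\av_G M'$ has index at most $\ell$ in $\av_G M$, so
$$\nu(\av_G M', N^G) \geq \nu(\av_G M, N^G) - (1 - \ell^{-1}).$$
The claim follows.

Repeated use of the claim gives lattices $M_j$ with $\Delta(M_j, N) \leq \Delta(M,N) < 0$, all of whose exponents tend to $-\infty$. If $M_j \subset \ell^k N$, then $\av_G M_j \subset \ell^{k-1} N^G$. So both terms of $\Delta(M_j,N)$ tend to $0$, which is impossible.
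\end{proof}

\subsection{Solvable groups}

\begin{prop}
\label{lattice}
Let $1 = \Gamma_0 \lhd \Gamma_1 \lhd \cdots \lhd \Gamma_s = \Gamma$ be a subnormal series of a finite group, whose factors are nontrivial groups of prime power order. Let $M$ be a $\Gamma$-lattice. Let $r_\ell$ be the sum of $\rk M^{\Gamma_i} - \rk M^{\Gamma_{i+1}}$ over those $i$ for which $\Gamma_{i+1}/\Gamma_i$ is an $\ell$-group. Then
$$\delta_\ell(\av_\Gamma M / M^\Gamma) \leq r_\ell \quad \mbox{ and } \quad \delta_\ell(H^1(\Gamma, M)) \leq r_\ell.$$
\end{prop}
\begin{proof}
Refining the series does not change $r_\ell$, so assume that its factors have prime order. Put $J_i = (\av_{\Gamma_i} M / M^{\Gamma_i}) \otimes \ZZ_\ell$, so that $J_0 = 0$. Let $G = \Gamma_{i+1}/\Gamma_i$. If $\# G \neq \ell$, then $J_{i+1} \cong J_i^G$, and so $\delta(J_{i+1}) \leq \delta(J_i)$. If $\# G = \ell$, apply Lemma \ref{average} to the $\ell$-adic completions of $\av_{\Gamma_i} M$ and $M^{\Gamma_i}$. It gives
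$$\delta(J_{i+1}) + \rk M^{\Gamma_{i+1}} \leq \delta(J_i) + \rk M^{\Gamma_i}.$$
Summing over $i$ proves the first inequality.

A set of $k$ generators of $H^1(\Gamma,M)$ defines an extension of $\Gamma$-lattices $0 \rightarrow M \rightarrow N \rightarrow \ZZ^k \rightarrow 0$, for which $H^1(\Gamma,M)$ is the cokernel of $N^\Gamma \rightarrow \ZZ^k$. The lattice $\av_\Gamma N$ also maps onto $\ZZ^k$. So $H^1(\Gamma,M)$ is a quotient of $\av_\Gamma N/N^\Gamma$. As $M$ and $N$ have the same $r_\ell$, the second inequality follows from the first.
\end{proof}

\begin{cor}
\label{bound}
Every metaplectic torus satisfies $\delta(P^\dag) \leq \rk Y - \rk Y^\Gamma$.
\end{cor}
\begin{proof}
Apply the proposition to $X^\#$ and sum over $\ell$. The lattices $X^\#$ and $Y$ have invariants of equal rank under each subgroup.
\end{proof}

\section{Packet Groups in a Given Dimension}

In this section $F$ is nonarchimedean. By Lemma \ref{exist}, a cover may be specified by giving $L/F$ and $(Y,Q)$.

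\subsection{Cyclic packet groups}

\begin{prop}
\label{cycex}
Let $m > 1$ be a prime power dividing $n$. If $m = 2$, assume that $4 \mid n$. Then $\ZZ/m$ is the packet group of an $n$-fold cover of a torus of dimension $m-1$.
\end{prop}
\begin{proof}
If $4 \nmid m$, let $L/F$ be unramified of degree $m$. If $4 \mid m$, let $L$ be the compositum of $F(\sqrt{\varpi})$ and the unramified extension of degree $m/2$. In either case $\Gamma$ is abelian of order $m$. The product of its elements is trivial unless $m = 2$, and so in all cases
\begin{equation}
\label{wilson}
\Bigl( \prod_{\gamma \in \Gamma} \gamma \Bigr)^{n/m} = 1.
\end{equation}
Let $Y = I$, with $Q(\sum y_\gamma \gamma) = \frac{1}{2} \sum y_\gamma^2$. Then $Y^\#$ consists of the elements of $I$ whose coordinates are all congruent modulo $n$. It is generated over $\ZZ[\Gamma]$ by
$$y_0 = n - \frac{n}{m} \Tr_\Gamma = - \frac{n}{m} \sum_{\gamma} (\gamma - 1),$$
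and is isomorphic to $\ZZ[\Gamma]/(\Tr_\Gamma)$. Thus $(Y^\#)_\Gamma \cong \ZZ/m$. By \eqref{wilson}, $y_0$ has trivial image in $Y_\Gamma = I/I^2 \cong \Gamma$. Hence $S \cong \ZZ/m$, and $P^\dag = S$ by Proposition \ref{count}.
\end{proof}

\subsection{Double covers}

\begin{prop}
\label{double}
Let $n = 2$. The groups $\ZZ/2$ and $(\ZZ/2)^2$ are packet groups in dimension $2$. If $p = 2$, then $(\ZZ/2)^3$ is a packet group in dimension $3$.
\end{prop}
\begin{proof}
Let $Y = \ZZ^2$ and $Q(y) = y_1 y_2$, so that $Y^\# = 2Y$. If $L/F$ is unramified quadratic and $\gamma = -1$, then $P^\dag = Y/2Y$ by Corollary \ref{cyclic}. Suppose instead that $L/F$ is biquadratic, and that $\Gamma$ is generated by $-1$ and the exchange of coordinates. Then $Y_\Gamma \cong \ZZ/2$. So $S \cong \ZZ/2$, and $P^\dag = S$ by Proposition \ref{count}.

Now let $p = 2$. The space $H^1(F, \ZZ/2)$ has dimension at least $3$, and $\chi \mapsto \chi \cup \chi$ is linear. Choose $\chi \neq 0$ with $\chi \cup \chi = 0$, and then $\chi' \neq 0, \chi$ with $\chi \cup \chi' = 0$. Let $L/F$ be the corresponding biquadratic extension. Let $\Gamma$ act diagonally on $\ZZ^3$ by the signs attached to $(\chi_1, \chi_2, \chi_3) = (\chi, \chi, \chi')$, and put
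$$Y = \{ y \in \ZZ^3 : y_1 + y_2 + y_3 \in 2\ZZ \}, \qquad Q(y) = \tfrac{1}{2}(y_1^2 + y_2^2 + y_3^2).$$
Then $Y^\# = 2\ZZ^3 = IY$. Hence $\Gamma$ acts trivially on $A$, and $S$ is dual to $(Y^\#)_\Gamma \cong (\ZZ/2)^3$.

The lattice $X^\#$ is the sum of three lattices of rank one, with characters $\chi_i$. By \eqref{S}, $S$ is spanned by classes $\chi_i \otimes a_i$, for certain $a_i \in A$. Their pairings are $b(a_i, a_j) \, \chi_i \cup \chi_j$. If $i = j$, this vanishes because $b$ is alternating. If $i \neq j$, it vanishes by the choice of $\chi$ and $\chi'$. So $P^\dag = S$.
\end{proof}

\subsection{A parity obstruction}

\begin{prop}
\label{parity}
Suppose that $n \equiv 2 \pmod 4$ and that $\delta(P^\dag) = \dim \alg{T}$. Let $2^k$ be the order of the $2$-part of $P^\dag$. Then $k \neq 1$. If $p$ is odd, then $k$ is even.
\end{prop}
\begin{proof}
The main step is to split off a lattice of rank $k$ which carries the $2$-part of $P^\dag$.

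Let $H \subset \Gamma$ be the subgroup generated by all squares. Choose a chief series $(\Gamma_i)$ of $\Gamma$ passing through $H$. Its factors have prime power order, and we say that a step $i$ is \emph{even} or \emph{odd} according to the parity of $[\Gamma_{i+1} : \Gamma_i]$. Let $V = Y \otimes \QQ$, and let $V_i$ be the $\Gamma$-stable complement of $V^{\Gamma_{i+1}}$ in $V^{\Gamma_i}$. Proposition \ref{lattice} gives $\delta_\ell(P^\dag) \leq r_\ell$ for all $\ell$, and $\sum_\ell r_\ell = \dim V - \dim V^\Gamma$. The $2$-part of $P^\dag$ is killed by $2$, so $\delta_2(P^\dag) = k$. The hypothesis therefore forces $V^\Gamma = 0$ and $r_2 = k$.

Filter $Y^\#$ by primitive $\Gamma$-stable sublattices, so that each graded piece $M$ is a lattice in an irreducible constituent of some $V_i$. Coinvariants are right exact, so
$$2^k \ \mbox{ divides } \ \# (Y^\#)_\Gamma, \ \mbox{ which divides } \ \prod_M \# M_\Gamma.$$
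If $M$ belongs to step $i$, the trace of $\Gamma_{i+1}/\Gamma_i$ kills $M$, so $[\Gamma_{i+1} : \Gamma_i]$ kills $M_\Gamma$. Odd steps therefore contribute odd factors. For an even step, $M_\Gamma$ is a $2$-group, and \eqref{shift} and Proposition \ref{lattice} give
$$\# M_\Gamma \leq 2^{\delta(M_\Gamma)} \leq 2^{\rk M}.$$
The ranks of these pieces add up to $r_2 = k$, so both inequalities are equalities. Hence $M_\Gamma = M/2M$, and $\Gamma$ acts trivially on $M/2M$. By Minkowski's lemma, an integer matrix of finite order which is congruent to $1$ modulo $2$ has square $1$. So $H$ acts trivially on $M$.

Thus $V_i \subset V^H$ for every even step. In particular $V_i = 0$ for the even steps inside $H$. All steps above $H$ are even. It follows that $V^H$ is the sum of the $V_i$ for even steps, and that $\dim V^H = k$.

Proposition \ref{lattice}, applied to $H$, now shows that $\av_H Y / Y^H$ has odd order. Put $Y' = Y \cap \Ker(\av_H)$. The orthogonal sum $Y^H \oplus Y'$ has odd index in $Y$, since the quotient is $\av_H Y / Y^H$. Every $\Gamma$-lattice in $Y' \otimes \QQ$ is filtered by pieces belonging to odd steps, and so has coinvariants of odd order. Hence the packet group of $Y'$ has odd order. By Lemma \ref{formal}, $P^\dag(Y^H, Q, 2)$ has order $2^k$.

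We may therefore assume that $n = 2$ and $\rk Y = k$. Then $A$ is a symplectic space over $\mathbb F_2$, of even dimension $s \leq k$. If $k = 1$, then $A = 0$ and $P^\dag = 0$, a contradiction. If $p$ is odd, Proposition \ref{count} gives $\# P^\dag \leq \# A^\Gamma \leq 2^s$. Hence $k = s$ is even.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{C} for nonarchimedean $F$]
The conditions are necessary by Corollary \ref{bound} and Proposition \ref{parity}.

Conversely, suppose that $nP = 0$, and decompose $P$ into cyclic groups of prime power order. Proposition \ref{cycex} realizes each summand $\ZZ/m$ in dimension $m - 1$, except when $m = 2$ and $n \equiv 2 \pmod 4$. In that case the $2$-part is $(\ZZ/2)^k$, and we use the lattices of Proposition \ref{double}, with $Q$ multiplied by $n/2$ as in Lemma \ref{formal}(3). Their sums realize $(\ZZ/2)^k$ in dimension $k$ if $k$ is even, or if $p = 2$ and $k \neq 1$. They realize it in dimension $k+1$ otherwise.

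The orthogonal sum of all these lattices has rank $\delta(P) + \eta$ and packet group $P$. Adding a split torus with $Q = 0$ gives every larger dimension.
\end{proof}

\section{Real Tori}

Here $F = \RR$, $L = \CC$, $\Gamma = \{1, \gamma\}$ and $n = 2$. Every $\Gamma$-lattice has the form
$$Y \cong \ZZ^a \oplus (\ZZ^-)^{a'} \oplus \ZZ[\Gamma]^c,$$
where $\gamma$ acts on $\ZZ^-$ by $-1$.

\subsection{The packet group}

We first recover the formula of \cite{W1}. Since $\rho = 2$, the form of Corollary \ref{cyclic} is $B(u, \gamma v)$. On $Y^{\Gamma\#}$ it is congruent to $B(u,v)$ modulo $2$, because $v + \gamma v \in Y^\Gamma$. As $b$ is perfect, $(Y^{\Gamma\#})^\# = Y^\Gamma + Y^\#$. Also $Y^\# + (\gamma - 1)Y = Y^\# + (\gamma + 1)Y$. Writing $U = Y^\Gamma \cap Y^{\Gamma\#}$, we obtain
\begin{equation}
\label{real}
P^\dag \cong \frac{U + Y^\#}{(\gamma + 1)Y + Y^\#} \cong \frac{U}{(\gamma + 1)Y + (Y^\#)^\Gamma}.
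\end{equation}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{C} for $F = \RR$]
Write $P^\dag \cong (\ZZ/2)^k$. By \eqref{real}, it is a subquotient of $Y^\Gamma/(\gamma + 1)Y \cong (\ZZ/2)^a$, so $k \leq a$.

Let $Y^- = \Ker(\gamma + 1)$. It is orthogonal to $Y^\Gamma$. Hence $y \mapsto B(y, \cdot)$ embeds $U/(Y^\#)^\Gamma$ in
$$\Hom\bigl(Y/(Y^\Gamma + Y^-), \ZZ/2\bigr) \cong (\ZZ/2)^c.$$
So $k \leq c$, and $\rk Y \geq a + 2c \geq 3k$.

Conversely, let $\gamma$ exchange the last two coordinates of $Y = \ZZ^3$, and let $Q(y) = y_1(y_2 + y_3)$. Then $U = Y^\Gamma$, while $(\gamma + 1)Y$ and $(Y^\#)^\Gamma$ are both spanned by $(2,0,0)$ and $(0,1,1)$. So $P^\dag \cong \ZZ/2$. The sum of $k$ copies of this lattice and a split lattice with $Q = 0$ realizes $(\ZZ/2)^k$ in every dimension $r \geq 3k$.
\end{proof}

\end{document}
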